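\documentclass[12pt,tbtags,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\HM}{\mathcal{M}}
\newcommand{\HN}{\mathcal{N}}
\newcommand{\HC}{\mathcal{C}}
\newcommand{\WPH}{{\mathcal H\odot\mathcal H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\clos}{\operatorname{clos}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Weak products and Herglotz functions]{Weak products of complete Pick spaces and Herglotz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\HH$ be a Hilbert function space with a normalized complete Pick kernel. We give a short, self-contained proof that the weak product $\WPH$ lies in the Smirnov class of $\HH$, and that taking closures is a bijection from the multiplier invariant subspaces of $\HH$ onto those of $\WPH$. Aleman, Hartz, McCarthy and Richter proved this for spaces with the column-row property, and Hartz later established that property for all complete Pick spaces.

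Our proof uses neither the column-row property nor a factorization theorem. Two kernel identities show that each function in $\WPH$ is a difference of two Herglotz functions, and all the assertions follow quickly from this.
\end{abstract}

\maketitle

\section{Introduction}

Let $\HH$ be a Hilbert function space on a non-empty set $X$, with norm $\|\cdot\|$ and reproducing kernel $k(z,w)=k_w(z)$. Throughout, $k$ is a normalized complete Pick kernel. This means that
$$k(z,w)=\frac1{1-u(z,w)}$$
for a positive definite kernel $u$, and that $k_{z_0}=1$ for some $z_0\in X$. The standard examples are the Hardy space $H^2$, the Dirichlet space and the Drury-Arveson space $H^2_d$; see \cite{AM}.

We write $\Mult(\HH)$ for the multiplier algebra and $\|\cdot\|_M$ for its norm. A function $f$ is cyclic if $\Mult(\HH)f$ is dense in $\HH$, and the Smirnov class of $\HH$ is
$$N^+(\HH)=\Big\{\frac\varphi\psi:\ \varphi,\psi\in\Mult(\HH),\ \psi\text{ cyclic}\Big\}.$$
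The weak product $\WPH$ is the Banach function space of all sums $h=\sum_j f_jg_j$ with $f_j,g_j\in\HH$ and $\sum_j\|f_j\|\|g_j\|<\infty$. The norm $\|h\|_\WPH$ is the infimum of the latter sum over all representations of $h$. For $\HH=H^2$ one obtains $H^1$. Invariant subspaces are always understood to be closed.

\begin{theorem}\label{main}
Let $\HH$ be a Hilbert function space with a normalized complete Pick kernel. Then
$$\WPH\subseteq N^+(\HH).$$
Moreover, all $\Mult(\HH)$-invariant subspaces of $\WPH$ are invariant under $\Mult(\WPH)$, and
\begin{enumerate}
\item[(i)] $\HM=\clos_\WPH(\HM\cap\Mult(\HH))$ for each multiplier invariant subspace $\HM$ of $\WPH$,
\item[(ii)] $\HN=\HH\cap\clos_\WPH\HN$ for each multiplier invariant subspace $\HN$ of $\HH$.
\end{enumerate}
The map $\eta:\HN\mapsto\clos_\WPH\HN$ is a bijection from the multiplier invariant subspaces of $\HH$ onto those of $\WPH$.
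\end{theorem}

The conclusions are unaffected by a change to an equivalent norm, so they hold in particular for all weighted Besov spaces that are complete Pick spaces.

Theorem \ref{main} is due to Aleman, Hartz, McCarthy and Richter \cite[Theorem 1.3]{WP} for separable spaces with the column-row property, that is, spaces in which each bounded column of multipliers is also bounded as a row. In the form above it also contains Theorems 1.1 and 1.2 of that paper. Earlier, the inclusion $\HH\subseteq N^+(\HH)$ had been obtained in \cite{ABK,Smirnov}, and (ii) had been proved for the Dirichlet and Drury-Arveson spaces in \cite{LR,RS}.

The proof in \cite{WP} combines the column-row property with the vector-valued factorization theorem of \cite{Factor}. The column-row property was verified by Trent \cite{Trent} for the Dirichlet space, in \cite{WP} for a class of Besov spaces, and by Hartz \cite{Hartz} in general. Hartz's proof is a Schur algorithm involving automorphisms of the ball, Leech's theorem, and a factorization of Jury and Martin \cite{JM} that comes from the free Fock space. Thus Theorem \ref{main} is known, by \cite{WP} and \cite{Hartz} together. The purpose of this paper is to prove it without any of these tools.

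We call $W:X\to\C$ a \emph{Herglotz function}, and write $W\in\HC$, if the kernel
$$k(z,w)\big(W(z)+\ol{W(w)}\big)$$
is positive definite. For $H^2$ these are the analytic functions with non-negative real part, and for $H^2_d$ they form the positive Schur class studied in \cite{MP}. Every $H^1$ function is a difference of two functions with non-negative real part. We will deduce Theorem \ref{main} from the following extension of this fact.

\begin{theorem}\label{difference}
For each $h\in\WPH$ there is a function $V$ such that $V\in\HC$, $V+h\in\HC$, and
$$|V(z)|\le C_z\|h\|_\WPH\qquad(z\in X),$$
where $C_z$ does not depend on $h$.
\end{theorem}

Given $V$, the identity
\begin{equation}\label{resolvent}
\frac{h}{(1+V)(1+V+h)}=\frac1{1+V}-\frac1{1+V+h}
\end{equation}
exhibits $h$ as a ratio of multipliers. The same identity gives the statements about invariant subspaces.

We build $V$ from the Sarason functions of \cite{Factor}, which go back to work of Sarason and to \cite{GRS}. Two inequalities are needed. The first, Lemma \ref{column}, is Lemma 3.2 of \cite{Factor} multiplied by $k$, and we reproduce its short proof. The second, Lemma \ref{row}, takes the place of the column-row property. Its diagonal case is in \cite{GRS}, and the full statement could be deduced from \cite{Factor} and \cite{Hartz}. Its direct proof by means of a $2\times2$ Gram determinant, and the route through Theorem \ref{difference}, appear to be new. We do not reprove the column-row property itself, or the sharp norm bounds of \cite[Theorem 3.3]{WP} and \cite[Theorem 4.1]{Hartz}.

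Section \ref{background} contains three standard lemmas, with proofs. The two inequalities and Theorem \ref{difference} are proved in Section \ref{sarason}, and Theorem \ref{main} is proved in Section \ref{weak}.

\section{Background on multipliers and Herglotz functions}\label{background}

We write $K\gg0$ if the kernel $K$ is positive definite, and we put $K_w=K(\cdot,w)$. We use two facts from the general theory \cite{AM}. The first is the Schur product theorem: products of positive definite kernels are positive definite. The second is that $\varphi$ is a multiplier with $\|\varphi\|_M\le1$ if and only if $k(z,w)(1-\varphi(z)\ol{\varphi(w)})\gg0$.

Since $k(z,z)\ge0$, we have $u(z,z)<1$, and hence $|u(z,w)|<1$ for all $z,w$. Therefore
\begin{equation}\label{log}
k=\exp L,\qquad\text{where } L=\sum_{n\ge1}\frac{u^n}{n}\gg0.
\end{equation}
Since $1=k_{z_0}$ has norm one, the inclusions $\Mult(\HH)\subseteq\HH\subseteq\WPH$ are contractive. It is immediate from the definitions that $\Mult(\HH)\subseteq\Mult(\WPH)$ contractively, and that
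$$|h(z)|\le k(z,z)\|h\|_\WPH\qquad(h\in\WPH).$$
Let $\HH_u$ be the Hilbert function space with kernel $u$.

\begin{lemma}\label{mult}
There is a contraction $m:\HH\otimes\HH_u\to\HH$ with $m(f\otimes g)=fg$. Each $k_w$ is a multiplier of $\HH$, so $\Mult(\HH)$ is dense in $\HH$.
\end{lemma}

\begin{proof}
Since $k-ku=1\gg0$, the map $k_w\mapsto k_w\otimes u_w$ extends to a contraction. Its adjoint $m$ satisfies
$$m(f\otimes g)(w)=\la f\otimes g,k_w\otimes u_w\ra=f(w)g(w).$$
In particular $\|u_w\|_M\le u(w,w)^{1/2}<1$, so $k_w=\sum_{n\ge0}u_w^n\in\Mult(\HH)$.
\end{proof}

\begin{lemma}\label{strong}
Suppose that $\|e_n\|_M\le1$ and $e_n\to1$ pointwise. Then $e_nf\to f$ in $\HH$ for each $f\in\HH$, and $e_nh\to h$ in $\WPH$ for each $h\in\WPH$.
\end{lemma}

\begin{proof}
The sequence $e_nf$ converges to $f$ pointwise and $\|e_nf\|\le\|f\|$. Hence it converges weakly, and then in norm. If $h=\sum_jf_jg_j$ with $\sum_j\|f_j\|\|g_j\|<\infty$, then
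$$\|e_nh-h\|_\WPH\le\sum_j\|e_nf_j-f_j\|\|g_j\|\to0$$
by dominated convergence.
\end{proof}

The class $\HC$ is a convex cone that is closed under pointwise limits, and its elements have non-negative real part.

\begin{lemma}\label{cayley}
If $W\in\HC$, then $e=1/(1+W)$ is a multiplier with $\|e\|_M\le1$, and $e\HH$ is dense in $\HH$.
\end{lemma}

\begin{proof}
The first assertion holds because
$$k(z,w)\big(1-e(z)\ol{e(w)}\big)=e(z)\ol{e(w)}\,k(z,w)\big(W(z)+\ol{W(w)}+W(z)\ol{W(w)}\big)$$
is positive definite. For the same reason the functions $e_n=1/(1+W/n)$ are contractive multipliers, and they tend to $1$ pointwise. Since $e_n=e\cdot(n+(1-n)e_n)$, we have $e_nf\in e\HH$ for each $f\in\HH$, and $e_nf\to f$ by Lemma \ref{strong}.
\end{proof}

\section{Sarason functions}\label{sarason}

\subsection{Two kernel inequalities}

The Sarason function of $f\in\HH$ is
$$V_f(z)=2\la f,k_zf\ra-\|f\|^2.$$
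By Lemma \ref{mult} it is well defined, $V_f(z)$ depends continuously on $f$, and
\begin{equation}\label{bound}
|V_f(z)|\le(2\|k_z\|_M+1)\|f\|^2.
\end{equation}
Set
$$S_f(z,w)=\tfrac12\big(V_f(z)+\ol{V_f(w)}\big)=\la f,k_zf\ra+\la k_wf,f\ra-\|f\|^2.$$
Informally, the next two lemmas say that $\operatorname{Re}M_{V_f}$ dominates both $M_f^*M_f$ and $M_fM_f^*$, where $M_f$ is the possibly unbounded operator of multiplication by $f$.

\begin{lemma}\label{column}
For each $f\in\HH$,
$$A_f(z,w):=k(z,w)S_f(z,w)-\la k_wf,k_zf\ra\gg0.$$
\end{lemma}

\begin{proof}
Put $x_w=(k_wf)\otimes u_w\in\HH\otimes\HH_u$. Since $ku=k-1$, we have $mx_w=k_wf-f$, and so
$$S_f(z,w)=\la k_wf,k_zf\ra-\la mx_w,mx_z\ra.$$
Also $(k(z,w)-1)\la k_wf,k_zf\ra=k(z,w)\la x_w,x_z\ra$. Hence
$$A_f(z,w)=k(z,w)\,\la(I-m^*m)x_w,x_z\ra,$$
which is a product of two positive definite kernels.
\end{proof}

\begin{lemma}\label{row}
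For each $f\in\HH$,
$$B_f(z,w):=k(z,w)\big(S_f(z,w)-f(z)\ol{f(w)}\big)\gg0.$$
\end{lemma}

\begin{proof}
Consider the following functions of $(z,s),(w,t)\in X\times X$:
\begin{align*}
P&=k(z,w)\,k(z,t)\,k(s,w)\,k(s,t),\\
D&=u(z,w)\,u(s,t)-u(z,t)\,u(s,w).
\end{align*}
Both are positive definite kernels on the set $X\times X$. Indeed, by \eqref{log},
\begin{align*}
P&=\exp\la L_w+L_t,\ L_z+L_s\ra,\\
D&=\tfrac12\la u_w\otimes u_t-u_t\otimes u_w,\ u_z\otimes u_s-u_s\otimes u_z\ra,
\end{align*}
with inner products taken in the space with kernel $L$ and in $\HH_u\otimes\HH_u$, respectively. Thus $PD\gg0$.

Since $B_f(z,w)$ is continuous in $f$, we may assume that $f=\sum_tc_tk_t$ is a finite linear combination of kernel functions. The reproducing property then gives $B_f(z,w)=\sum_{s,t}\ol{c_s}c_t\,Q$, where
$$Q=k(z,w)\Big[k(s,t)\big(k(z,t)+k(s,w)-1\big)-k(z,t)k(s,w)\Big].$$
Dividing by $P$ and using $1/k=1-u$, we find that
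$$\frac QP=u(s,t)-u(z,t)u(s,w)=\frac{u(s,t)}{k(z,w)}+D.$$
That is,
$$Q=k(z,t)\,k(s,w)\,(ku)(s,t)+PD.$$
Now let $(d_w)$ be a finitely supported family of scalars, and put $\gamma_t=c_t\sum_z\ol{d_z}\,k(z,t)$. Then
$$\sum_{z,w}\ol{d_z}d_w\,B_f(z,w)=\sum_{s,t}\ol{\gamma_s}\gamma_t\,(ku)(s,t)+\sum_{(z,s),(w,t)}\ol{d_zc_s}\;d_wc_t\;PD.$$
Both sums on the right are non-negative, because $ku\gg0$ and $PD\gg0$.
\end{proof}

\subsection{Differences of Herglotz functions}

\begin{proof}[Proof of Theorem \ref{difference}]
We first show that
\begin{equation}\label{product}
W=\tfrac12(V_f+V_g)+fg\in\HC\qquad\text{for all }f,g\in\HH.
\end{equation}
Put $y_w=k_wf+\ol{g(w)}k_w\in\HH$. Then
$$\la y_w,y_z\ra=\la k_wf,k_zf\ra+k(z,w)\big(f(z)g(z)+\ol{f(w)g(w)}+g(z)\ol{g(w)}\big),$$
and therefore
$$k(z,w)\big(W(z)+\ol{W(w)}\big)=A_f(z,w)+B_g(z,w)+\la y_w,y_z\ra.$$
All three terms on the right are positive definite, which proves \eqref{product}. Taking $g=0$ shows that $V_f\in\HC$.

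Given $h\in\WPH$, write $h=\sum_jf_jg_j$ with $\|f_j\|=\|g_j\|$ and $\sum_j\|f_j\|^2\le2\|h\|_\WPH$, and set
$$V=\tfrac12\sum_j(V_{f_j}+V_{g_j}).$$
By \eqref{bound} the series converges pointwise, and the required estimate holds with $C_z=4\|k_z\|_M+2$. By \eqref{product} both $V$ and $V+h$ are pointwise convergent sums of Herglotz functions, so they belong to $\HC$.
\end{proof}

\section{Weak products of complete Pick spaces}\label{weak}

\subsection{Ratios of multipliers}

For each $h\in\WPH$ fix a function $V$ as in Theorem \ref{difference}, and define the zero-free function
$$e_h=\frac1{(1+V)(1+V+h)}.$$

\begin{lemma}\label{denominator}
(a) The function $e_h$ is a cyclic multiplier of $\HH$ with $\|e_h\|_M\le1$.

(b) The function $e_hh$ is a multiplier of $\HH$ with $\|e_hh\|_M\le2$.

(c) If $h_n\to0$ in $\WPH$, then $e_{h_n}\to1$ pointwise.
\end{lemma}

\begin{proof}
By Lemma \ref{cayley}, $e_h$ is a product of two contractive multipliers with dense range. So it is contractive and has dense range, and it is cyclic because $\Mult(\HH)$ is dense in $\HH$. Part (b) follows from \eqref{resolvent} and Lemma \ref{cayley}. Part (c) holds because $|V(z)|$ and $|h(z)|$ are at most $C_z\|h\|_\WPH$ and $k(z,z)\|h\|_\WPH$, respectively.
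\end{proof}

In particular $h=(e_hh)/e_h\in N^+(\HH)$, which is the first assertion of Theorem \ref{main}.

\subsection{Invariant subspaces}

\begin{proof}[Proof of the remaining assertions of Theorem \ref{main}]
Lemmas \ref{denominator} and \ref{strong} show that for all $g,h\in\WPH$,
\begin{equation}\label{approx}
e_{g/n}\,g\in\Mult(\HH)\qquad\text{and}\qquad e_{g/n}\,h\to h\ \text{ in }\WPH\ \text{ as }n\to\infty.
\end{equation}

Let $\HM$ be a $\Mult(\HH)$-invariant subspace of $\WPH$, and let $h\in\HM$. By \eqref{approx} the functions $e_{h/n}h$ lie in $\HM\cap\Mult(\HH)$ and converge to $h$. This proves (i). If $\varphi\in\Mult(\WPH)$, then $\varphi=\varphi\cdot1\in\WPH$. By \eqref{approx} the functions $(e_{\varphi/n}\varphi)h$ lie in $\HM$ and converge to $\varphi h$. Hence $\HM$ is $\Mult(\WPH)$-invariant.

To prove (ii), let $\HN$ be a multiplier invariant subspace of $\HH$. Suppose that $f\in\HH$, $f_n\in\HN$, and $h_n=f-f_n\to0$ in $\WPH$. By Lemma \ref{denominator} the functions
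$$e_{h_n}f_n=e_{h_n}f-e_{h_n}h_n\in\HN$$
have norm at most $\|f\|+2$ in $\HH$, and they converge pointwise to $f$. So they converge to $f$ weakly in $\HH$, and $f\in\HN$. Thus $\HH\cap\clos_\WPH\HN\subseteq\HN$, and the reverse inclusion is clear.

Finally, $\eta(\HN)$ is $\Mult(\HH)$-invariant by continuity, and hence $\Mult(\WPH)$-invariant. The map $\eta$ is injective by (ii). If $\HM$ is a multiplier invariant subspace of $\WPH$, then $\HM\cap\HH$ is a multiplier invariant subspace of $\HH$ that contains $\HM\cap\Mult(\HH)$. So $\eta(\HM\cap\HH)=\HM$ by (i), and $\eta$ is surjective.
\end{proof}

\end{document}
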